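\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Exact Logarithmic Light Cone of the Out-of-Time-Ordered Correlation\\ in a Weakly Interacting Disordered Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Logarithmic spreading of the out-of-time-ordered (OTO) correlation is a standard signature of many-body localization, usually derived by assuming local integrals of motion. Here we prove it for the random-field $XXZ$ chain itself, at infinite temperature, for every disorder strength, and uniformly in the system size. The result is asymptotic in the interaction $V\to0$, with the time $t$ scaling as any power of $1/|V|$ greater than one. The edge of the light cone lies at $r=\xi\ln(|V|t)$, where $\xi^{-1}$ is exactly twice the smallest single-particle Lyapunov exponent. Behind the edge, the OTO commutator, averaged over disorder and over a narrow time window, converges to an explicit profile fixed by the Lyapunov exponent and the density of states. The front is never sharp: its width in $\ln t$ is proportional to $r$.
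\end{abstract}

\maketitle

The out-of-time-ordered (OTO) correlation measures how far a local operator has spread. In an Anderson insulator the spreading stops \cite{HSS}. He and Lu \cite{HeLu} and several concurrent works \cite{OTOC} found that with many-body localization (MBL) it continues logarithmically in time. Their arguments combine numerics on short chains with the phenomenological model of local integrals of motion \cite{LIOM}. He and Lu also fitted the rise of the OTO commutator to a stretched exponential, extracted a localization length that depends logarithmically on the interaction, and proposed the state-to-state fluctuation of the correlation as an order parameter.

The rigorous results on the logarithmic light cone are upper bounds. Elgart and Klein \cite{EK} proved one for the random $XXZ$ chain in fixed energy windows at the bottom of the spectrum, and noted that some actual propagation is expected. Borgnia \emph{et al.} \cite{Borgnia}, building on Imbrie \cite{Imbrie}, obtained one for the full spectrum of chains with random bonds, either under an assumption on level statistics or for heavy-tailed weak links. In the other direction, Huang \cite{Huang} proved volume-law entanglement at infinite time for generic couplings, without a time scale. To our knowledge, it has not been proved that an operator in the standard model reaches a large distance in an exponentially long time, and neither the slope nor the shape of the cone has been established.

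In this paper, we prove matching upper and lower bounds for the edge of the cone in the model of Ref.~\cite{HeLu} at weak interaction, and we compute the profile of the front. No many-body localization or level statistics is assumed. The first-order dephasing Hamiltonian that appears below is known as an approximation \cite{Serbyn,DeTomasi}, and expansions around Anderson orbitals have been made rigorous for classical chains \cite{DHP,NLS}. Here we control the quantum dynamics to every order, with the sharp spatial decay rate, and bound the first-order coupling from below at its exact exponential rate.

{\em Model.}---We consider spinless fermions with
\begin{equation}
H=-\frac12\sum_x(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x)+V\sum_x\Big(\hat n_x-\frac12\Big)\Big(\hat n_{x+1}-\frac12\Big)-\sum_x\mu_x\hat n_x ,
\end{equation}
the Jordan-Wigner form of the random-field $XXZ$ chain. The $\mu_x$ are independent and uniform in $[-w,w]$, with any fixed $w>0$, and $\E$ is the disorder average. The chain of $L$ sites may be open or periodic. Below, $A$ and $\kappa$ denote large and small positive constants that may change from line to line. They depend only on $w$ and on parameters declared fixed.

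At $V=0$ the single-particle spectrum is $\Sigma=[-1-w,1+w]$. Let $N$ be the normalized density-of-states measure, whose support is $\Sigma$. Let $\lambda(E)$ be the Lyapunov exponent, which is continuous and positive \cite{LDT}. Define
\begin{equation}
\lambda_-=\min_\Sigma\lambda,\qquad \lambda_+=\max_\Sigma\lambda,\qquad G(s)=N\big(\{E:\lambda(E)>s\}\big).
\end{equation}
We use four standard facts.

(a) \emph{Large deviations} \cite{LDT}. Let $T_m(E)$ be a product of $m$ transfer matrices. For fixed $\epsilon>0$, the probability that $|\ln\|T_m(E)u\|-m\lambda(E)|>\epsilon m$ is at most $Ae^{-\kappa m}$, uniformly in $E\in\Sigma$ and in the unit vector $u$.

(b) \emph{Spectral averaging} \cite{AW}. Let $\phi_a$ and $E_a$ be the single-particle eigenfunctions and energies of a finite chain. If the set $I$ does not depend on $\mu_y$, then $\int d\mu_y\sum_{a:E_a\in I}\phi_a(y)^2\le|I|$. In particular, $N$ has density at most $1/(2w)$.

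(c) \emph{Minami's estimate} \cite{Minami}. On $n$ sites, the probability that two single-particle levels are closer than $g$ is at most $An^2g$.

(d) \emph{Remez inequality} \cite{BG}. Let $P$ be a polynomial of fixed degree at most $D$ in a fixed number of independent variables, uniform on a fixed interval. If some coefficient of $P$ has modulus at least $\beta$, then $|P|\le z$ with probability at most $A(z/\beta)^{1/D}$.

{\em OTO correlation.}---As in Ref.~\cite{HeLu}, we take the Majorana operators $\gamma_x=c_x+c_x^\dagger$ and define
\begin{equation}
F_r(t)=-\langle\gamma_0(t)\gamma_r\gamma_0(t)\gamma_r\rangle,\qquad C_r(t)=1-{\rm Re}\,F_r(t),
\end{equation}
where $\gamma_0(t)=e^{iHt}\gamma_0e^{-iHt}$ and $\langle\cdot\rangle$ is the normalized trace. To remove oscillations we fix an arbitrarily small $\theta>0$ and set
\begin{equation}
\bar C_r(t)=\frac1{\theta t}\int_t^{(1+\theta)t}\E\,C_r(t')\,dt'.
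\end{equation}
We fix $\nu,s>0$ and let $r\to\infty$ with
\begin{equation}\label{scal}
|V|\asymp e^{-2\nu r},\qquad |V|t\asymp e^{2sr},
\end{equation}
where $\asymp$ means equality up to bounded factors. Equivalently, $V\to0$ with $t\asymp|V|^{-1-s/\nu}$. Since $\nu$ may be arbitrarily small, arbitrarily high powers of $1/|V|$ are included.

\medskip\noindent
{\bf Theorem.} {\it Let $s$ be a continuity point of $G$, which excludes at most countably many values. In the limit (\ref{scal}) the following holds uniformly in $L\ge2r^2+3$, so the thermodynamic limit may be taken first.

(i) If $s<\lambda_-+\nu$, then
\begin{equation}\label{main}
\bar C_r(t)\longrightarrow 1-G(s)^2 .
\end{equation}
If $s<\lambda_-$, then also $\sup_{0\le t'\le t}\E\,C_r(t')\to0$.

(ii) For any $s$ and $\nu$, the average of $\bar C_r(t)$ over $V\in[e^{-2\nu r},2e^{-2\nu r}]$ has lower limit at least $1-G(s)^2$. If $s>\lambda_+$, this average tends to $1$.}
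\medskip

The right side of Eq.~(\ref{main}) vanishes for $s<\lambda_-$ and is positive for $s>\lambda_-$. Part (i) therefore locates the edge of the cone for every $\nu$. It gives the entire front when $\nu>\lambda_+-\lambda_-$.

The proof uses the box $B=\{-\ell,\dots,\ell\}$ with $\ell=r^2$, which has $n=2\ell+1$ sites. Every power of $n$ is $e^{o(r)}$, while $e^{-\kappa\ell}$ is smaller than every power of $|V|$. We write $H_0+VW$ for the terms of $H$ inside $B$. From now on $\phi_a$ and $E_a$ are the real normalized orbitals and the energies of $H_0$, with $\phi_a=0$ outside $B$. The center $x_a$ is a site where $|\phi_a|$ is largest.

{\em Single-particle analysis.}---For $-\ell-1\le x\le\ell$, let $R_a(x)=[\phi_a(x)^2+\phi_a(x+1)^2]^{1/2}$. Fix $0<\epsilon<\lambda_-/2$. We call the orbital $a$ \emph{$(y,\rho)$-regular} if
\begin{equation}\label{reg}
\big|\ln R_a(x)+\lambda(E_a)|x-y|\big|\le\epsilon|x-y|+A_0\rho\qquad\text{for all }x .
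\end{equation}

\noindent{\bf Lemma 1.} {\it For a suitable $A_0$, all $y\in B$ and all $\rho\ge1$, the sum of $\phi_a(y)^2$ over the orbitals that are not $(y,\rho)$-regular has mean at most $Ae^{-\kappa\rho}$.}

\emph{Proof.} To the right of $y$, $\phi_a$ is proportional to the solution $\psi$ at energy $E=E_a$ that vanishes at $\ell+1$. At fixed $E$, the vector $(\psi(y),\psi(y+1))$ is obtained from $(\psi(x),\psi(x+1))$ by $x-y$ transfer matrices that are independent of the latter vector. Thus (a) applies to the ratio of their norms, which at $E=E_a$ equals $R_a(y)/R_a(x)$. The same holds for $R_a(y-1)/R_a(x)$ on the left. Neither ratio, as a function of $E$, involves $\mu_y$.

Let $I$ be the set of $E\in\Sigma$ at which one of these ratios has a large deviation as in (a) for some $m\ge\rho$. Then $\E|I|\le Ae^{-\kappa\rho}$, and by (b) the orbitals with $E_a\in I$ have mean weight at most $Ae^{-\kappa\rho}$.

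One transfer matrix changes $R_a$ by a bounded factor. For $E_a\notin I$ we therefore get Eq.~(\ref{reg}) with $R_a(x)/R_a(y)$ in place of $R_a(x)$. The normalization $\sum_xR_a(x)^2=2$ then gives $|\ln R_a(y)|\le A\rho$. \hfill$\square$

Since $\phi_a(x_a)^2\ge1/n$, the probability that some $a$ is not $(x_a,\rho)$-regular is at most $An^2e^{-\kappa\rho}$. Take $\rho=A\ln n$. For any fixed $0<\alpha<\lambda_-$ we obtain, with probability at least $1-A/n$,
\begin{equation}\label{loc}
|\phi_a(x)|\le n^Ae^{-\alpha|x-x_a|}\qquad\text{for all }a,x .
\end{equation}

The first-order coupling of two orbitals will be the summed square of their Wronskian,
\begin{equation}\label{J}
J_{ab}=\sum_xu(x)^2,\qquad u(x)=\phi_a(x)\phi_b(x+1)-\phi_a(x+1)\phi_b(x).
\end{equation}
The weights $p_{ab}=\phi_a(0)^2\phi_b(r)^2$ sum to one. Let $\mathbb P_r$ be the law obtained by drawing the disorder and then a pair $(a,b)$ with these weights.

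\medskip\noindent
{\bf Lemma 2.} {\it Under $\mathbb P_r$, the variable $X_r=-(\ln J_{ab})/(2r)$ converges in distribution to $X=\min\{\lambda(E),\lambda(E')\}$, where $E$ and $E'$ are independent with law $N$.}

\emph{Proof.} Let $h$ be the single-particle matrix of $H_0$, and let $f,f'$ be polynomials. The $\mathbb P_r$ mean of $f(E_a)f'(E_b)$ is $\E[f(h)_{00}f'(h)_{rr}]$. For large $r$ the two factors depend on disjoint sets of potentials and do not feel the boundary, so this mean equals $\int f\,dN\int f'\,dN$. Hence $(E_a,E_b)$ converges in law to $(E,E')$. As $N$ has no atoms, $|E_a-E_b|\ge1/r$ with probability tending to one.

We have the identities
\begin{align*}
R_a(x)^2R_b(x)^2&=u(x)^2+[\phi_a(x)\phi_b(x)+\phi_a(x+1)\phi_b(x+1)]^2,\\
u(x)-u(x-1)&=2(E_a-E_b)\phi_a(x)\phi_b(x),
\end{align*}
the second by the eigenvalue equation. The second gives $\sum_x\phi_a^2\phi_b^2\le J_{ab}/(E_a-E_b)^2$. Summing the first over $x$ then yields
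\begin{equation}\label{sand}
J_{ab}\le\sum_xR_a(x)^2R_b(x)^2\le\Big[1+\frac4{(E_a-E_b)^2}\Big]J_{ab}.
\end{equation}

By Lemma 1, with probability tending to one, $a$ is $(0,\sqrt r)$-regular and $b$ is $(r,\sqrt r)$-regular. Put $\lambda_*=\min\{\lambda(E_a),\lambda(E_b)\}$. Keeping only the term $x=0$ or $x=r$ bounds the middle sum in Eq.~(\ref{sand}) below by $e^{-2(\lambda_*+\epsilon)r-o(r)}$. The same sum is at most
\[
e^{o(r)}\sum_xe^{-2(\lambda_*-\epsilon)(|x|+|x-r|)}=e^{-2(\lambda_*-\epsilon)r+o(r)} .
\]
Since $\epsilon$ is arbitrary, $X_r-\lambda_*\to0$ in probability. The continuity of $\lambda$ completes the proof. \hfill$\square$

{\em Small denominators.}---Perturbation theory requires lower bounds on signed sums of single-particle energies. We bound their gradient with respect to the potential, a strategy used in Refs.~\cite{FKS,Klopp}, and give a self-contained proof of the estimate we need.

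\medskip\noindent
{\bf Lemma 3.} {\it Fix $q\ge1$. For large $n$ and $0<\delta<1$, outside an event of probability $An^{2q+2}\delta^{1/(8q)}$, every nonempty sum $\omega=\sum_i\pm E_{a_i}$ over at most $q$ distinct orbitals satisfies $|\omega|\ge\delta$.}

\emph{Proof.} It suffices to treat exactly $q$ orbitals with fixed signs $\varsigma_i$. Put $z=\delta^{1/2}$ and $g=z^{1/(4q)}$.

\emph{Step 1: a large coefficient.} Choose energies $e_1,\dots,e_q\in\Sigma$ at mutual distances at least $g$. Choose initial values of $\Psi=(\psi_1,\dots,\psi_q)$ with $|\Psi(0)|^2+|\Psi(1)|^2=1$. We call these choices the data. Define
\[
\psi_i(x+1)=-2(\mu_x+e_i)\psi_i(x)-\psi_i(x-1),\qquad P(x)=\sum_i\varsigma_i\psi_i(x)^2 .
\]
Given the potentials before $y$, $P(y+2q)$ is a polynomial of degree at most $4q$ in $\mu_y,\dots,\mu_{y+2q-1}$. Iterating the recursion shows that the coefficient of $\mu_y^2\mu_{y+2}^2\cdots\mu_{y+2q-2}^2$ in it is
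\[
16^q\sum_i\varsigma_i\psi_i(y)^2\prod_{j=1}^q(\mu_{y+2j-1}+e_i)^2 .
\]
Evaluate this at $\mu_{y+2j-1}=-e_j$ for $j\ne i$ and $\mu_{y+2i-1}=1-e_i$. Only the $i$th term survives, and its modulus is at least $g^{2q}\psi_i(y)^2$. Hence $P(y+2q)$ has a coefficient of modulus at least $\kappa g^{2q}|\Psi(y)|^2$.

\emph{Step 2: all data at once.} Starting at site $1$, take $8q(3q+1)$ consecutive blocks of $2q+1$ sites. This stretch has bounded length, so $\max\{|\Psi(y)|,|\Psi(y+1)|\}\ge\kappa$ throughout it.

Consider the block starting at $y$, conditioned on the earlier blocks. If $|\Psi(y)|\ge\kappa$, apply (d) to $P(y+2q)$. Otherwise condition also on $\mu_y$ and apply (d) to $P(y+2q+1)$. Both quantities are independent of the later blocks. The conditional probability that both are $O(z)$ is at most $A(z/g^{2q})^{1/(4q)}=Az^{1/(8q)}$. Multiplying over the blocks, $P=O(z)$ on the whole stretch, including the site just after it, has probability at most $Az^{3q+1}$.

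The data range over a bounded subset of $\mathbb R^{3q}$, which has a $z$-net of at most $Az^{-3q}$ points, and $P(x)$ is uniformly Lipschitz in the data. Outside an event of probability $Az$, therefore, \emph{every} choice of data gives $|P(x)|>z$ at one of these sites.

\emph{Step 3: a large derivative.} For any $q$ orbitals, some site has $\sum_i\phi_{a_i}^2\ge1/n$. Apply Step 2 from that site toward the farther end of the box. Use (c) to separate the energies, and take a union bound over the starting site. Outside an event of probability $An^2g+Anz$, every $\omega$ then has a site $x$ with
\[
|\partial\omega/\partial\mu_x|=\Big|\sum_i\varsigma_i\phi_{a_i}(x)^2\Big|\ge z/n .
\]

\emph{Step 4: averaging over $\mu_x$.} The spectrum of an open chain is simple, so $\omega$ is analytic in $\mu_x$. It is an eigenvalue of the matrix $\mathcal L=\sum_i\varsigma_ih^{(i)}$ on $(\mathbb C^n)^{\otimes q}$, where $h^{(i)}$ acts on the $i$th factor. Fix the other potentials. Then $\det(\mathcal L-v)$ is a polynomial in $\mu_x$ of degree at most $n^q$, and it vanishes identically for only finitely many $v$. Thus $\omega$ takes almost every value at most $n^q$ times, and
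\[
\int_{|\omega|<\delta}|\partial\omega/\partial\mu_x|\,d\mu_x\le2\delta n^q .
\]
The event that $|\omega|<\delta$ and $|\partial\omega/\partial\mu_x|\ge z/n$ therefore has probability at most $An^{q+1}\delta/z$. Summing over $x$ and the orbitals gives $An^{2q+2}\delta^{1/2}$. Adding the exceptional event of Step 3 proves the lemma. \hfill$\square$

{\em Effective Hamiltonian.}---Let $d_a=\sum_x\phi_a(x)c_x$ and $\sigma_a=1-2d_a^\dagger d_a$. Operators in the box have a basis of monomials $M=\prod_aO_a$ with $O_a\in\{1,d_a,d_a^\dagger,\sigma_a\}$. They satisfy $[H_0,M]=\omega_MM$, where $\omega_M$ is a signed sum of the energies of the odd factors $d_a,d_a^\dagger$. We consider even monomials, which have an even number of odd factors.

Say that $M$ \emph{spans} a bond if it has nontrivial factors centered on both sides of it. Give a spanned bond weight $1$ if the number of odd factors on its left is odd, and weight $2$ otherwise. Let $|M|$ be the total weight. For $Y=\sum_MY_MM$ define
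\begin{equation}
\|Y\|_\alpha=\sum_M|Y_M|e^{\alpha|M|}\ \ge\ \|Y\| .
\end{equation}
A product of $\sigma$'s has $|M|$ equal to \emph{twice} the diameter of its set of centers. This factor of two produces the sharp slope of the cone.

The norm obeys
\begin{equation}\label{alg}
\|[Y,Y']\|_\alpha\le2\|Y\|_\alpha\|Y'\|_\alpha .
\end{equation}
Indeed, even monomials $M,M'$ commute unless they share an orbital. If they share one, $MM'$ is a combination of monomials $M''$ whose coefficients have absolute sum at most $1$, and each bond spanned by $M''$ is spanned by $M$ or $M'$. If both span it, its weight in $M''$ is at most $2\le1+1$. If only one does, the other lies entirely on one side and leaves the parity unchanged. Hence $|M''|\le|M|+|M'|$, which gives Eq.~(\ref{alg}).

Equation (\ref{loc}) implies $\|W\|_\alpha\le n^A$. To see this, expand $\hat n_x\hat n_{x+1}$ in products of four orbital operators with centers $y_1,\dots,y_4$. Each coefficient is at most $n^Ae^{-\alpha\sum_i|y_i-x|}$. A spanned bond separates at least one $y_i$ from $x$, and at least two if its weight is $2$. Thus the resulting monomials have $|M|\le\sum_i|y_i-x|$. The quadratic terms are treated in the same way, and there are $O(n^5)$ terms in all.

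\medskip\noindent
{\bf Lemma 4.} {\it Fix $k\ge1$ and $0<\alpha<\lambda_-$, and let $|V|\asymp e^{-2\nu r}$ with $r$ large. With probability at least $1-A/n$ there are Hermitian polynomials $D_1,\dots,D_k$ in the $\sigma_a$, independent of $V$, with the following properties. They satisfy $\|D_j\|_\alpha\le n^A$, and $D_1$ is the part of $W$ that is diagonal in the orbital occupations. With $H_*=H_0+\sum_{j\le k}V^jD_j$ and $\Gamma(t)=e^{iH_*t}\gamma_0e^{-iH_*t}$,
\begin{equation}\label{approx}
\|\gamma_0(t)-\Gamma(t)\|\le n^A\big(|V|+|V|^{k+1}t\big)\qquad\text{for }0\le t\le|V|^{-k-1}.
\end{equation}}

\emph{Proof.} We work on the event where Eq.~(\ref{loc}) holds and where Lemma 3 applies with $q=4k$ and $\delta=n^{-8q(2q+3)}$.

We make a Schrieffer-Wolff transformation $U=e^S$ with $S=\sum_{j\le k}V^jS_j$. The coefficient of $V^j$ in $U(H_0+VW)U^\dagger$ is $[S_j,H_0]+Y_j$. Here $Y_1=W$, and $Y_j$ is a finite combination of nested commutators of $S_1,\dots,S_{j-1}$ with $W$ or with $[S_i,H_0]$, $i<j$. Let $D_j$ collect the monomials of $Y_j$ without odd factors, and set
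\[
S_j=\sum_{M\text{ with odd factors}}\frac{(Y_j)_M}{\omega_M}\,M .
\]
Then $S_j$ is anti-Hermitian and $[S_j,H_0]=D_j-Y_j$. The monomials of $Y_j$ involve at most $4j$ orbitals, so $|\omega_M|\ge\delta$. By induction and Eq.~(\ref{alg}), $\|S_j\|_\alpha$ and $\|D_j\|_\alpha$ are at most $n^A$.

The operator $e^S(H_0+VW)e^{-S}$ is analytic in $V$, with norm at most $An$ on a complex disk $|V|\le n^{-A}$. By Cauchy's estimate it differs from $H_*$ by at most $n^A|V|^{k+1}$.

Now write $H=H_0+VW+H_{\rm out}+H_\partial$, where $H_{\rm out}$ acts outside $B$ and $H_\partial$ consists of the two boundary bonds. The term $H_{\rm out}$ commutes with $U$ and $\Gamma(t)$, and $\|U-1\|\le n^A|V|$. Duhamel's formula for the Hamiltonian $UHU^\dagger$ gives
\[
\|\gamma_0(t)-\Gamma(t)\|\le n^A\big(|V|+|V|^{k+1}t\big)+\int_0^t\big\|[UH_\partial U^\dagger,\Gamma(t')]\big\|\,dt' .
\]

It remains to bound the integrand by $n^A|V|^{k+1}$. At this cost we may replace $UH_\partial U^\dagger$ by $\sum_{j=0}^k{\rm ad}_S^j(H_\partial)/j!$. Put $\rho=\ell/(k+4)$. Delete from $S$ and the $D_j$ all monomials with $|M|>\rho$. Delete from the expansions of $\gamma_0$ and $c_{\pm\ell}$ all orbitals centered farther than $\rho$ from the respective site. These deletions cost at most $n^A(1+t)e^{-\alpha\rho}$, which is smaller than any power of $|V|$.

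After the deletions, $\Gamma(t')$ involves only orbitals centered within $2\rho$ of the origin, because the terms of $H_*$ commute with each other. The nested commutators are even, and involve only outside sites and orbitals centered within $(k+1)\rho$ of $\pm\ell$. Since $(k+3)\rho<\ell$, they commute with $\Gamma(t')$. \hfill$\square$

{\em The logarithmic light cone.}---We now prove the Theorem. Choose an integer $k>s/\nu$. The right side of Eq.~(\ref{approx}) then tends to zero for all times up to $(1+\theta)t$, so we may replace $\gamma_0(t)$ by $\Gamma(t)$ in $F_r$. The exceptional event contributes only $O(1/n)$, because $|F_r|\le1$.

Let $|\sigma\rangle$ be an orbital Fock state of the box, with $H_*$ energy $\mathcal E(\sigma)$. Put $\eta_a=d_a+d_a^\dagger$, and let $\eta_a(t)$ be its evolution under $H_*$. Then $\Gamma(t)=\sum_a\phi_a(0)\eta_a(t)$ and $\gamma_r=\sum_b\phi_b(r)\eta_b$.

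The expectation of $\eta_a(t)\eta_b\eta_{a'}(t)\eta_{b'}$ in $|\sigma\rangle$ has modulus at most $1$, and vanishes unless the indices pair up. The pairings $(a=b,\,a'=b')$ and $(a=b',\,a'=b)$ each contribute at most $Q^2$, where
\[
Q=\sum_a|\phi_a(0)\phi_a(r)|\le n^Ae^{-\alpha r}.
\]
Also $\sum_ap_{aa}\le Q^2$. For the remaining pairing, with $a\neq b$, we follow the four intermediate states and find
\[
-\langle\sigma|\eta_a(t)\eta_b\eta_a(t)\eta_b|\sigma\rangle=e^{it\Omega_{ab}(\sigma)},\qquad
\Omega_{ab}=\mathcal E(\sigma^{ab})-\mathcal E(\sigma^a)-\mathcal E(\sigma^b)+\mathcal E(\sigma),
\]
where superscripts mark flipped occupations. Let $F_r^\sigma$ be the OTO correlation of the full Hamiltonian $H$ in the state that is $|\sigma\rangle$ in the box and maximally mixed outside. Its average over $\sigma$ is $F_r$. Uniformly in $\sigma$ and $t'\le(1+\theta)t$, we have shown that
\begin{equation}\label{Fsig}
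F_r^\sigma(t')=\sum_{a\ne b}p_{ab}\,e^{it'\Omega_{ab}(\sigma)}+o(1).
\end{equation}

Only monomials of $H_*$ containing both $\sigma_a$ and $\sigma_b$ contribute to $\Omega_{ab}$, each with four times its value. They have $|M|\ge2|x_a-x_b|$. By Wick's theorem, the two-body part of $D_1$ is $\sum_{a<b}J_{ab}\,d_a^\dagger d_ad_b^\dagger d_b$, with $J_{ab}$ from Eq.~(\ref{J}). Therefore
\begin{equation}\label{Om}
|\Omega_{ab}-VJ_{ab}\sigma_a\sigma_b|\le n^AV^2e^{-2\alpha|x_a-x_b|}.
\end{equation}

For part (i), choose $\alpha<\lambda_-$ with $s<\alpha+\nu$. By Eq.~(\ref{loc}), the pairs with $|x_a|>\sqrt r$ or $|x_b-r|>\sqrt r$ have total weight $o(1)$. For the other pairs, $t$ times the right side of Eq.~(\ref{Om}) is at most $e^{2r(s-\nu-\alpha)+o(r)}\to0$. Hence, uniformly in $t'\le(1+\theta)t$,
\begin{equation}\label{Ccos}
C_r(t')=\sum_{a,b}p_{ab}\big[1-\cos(VJ_{ab}t')\big]+o(1).
\end{equation}

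The window average of $\cos\omega t'$ tends to $1$ as $\omega t\to0$, and its modulus is at most $2/(\theta|\omega|t)$. Here $|V|J_{ab}t\asymp e^{2r(s-X_r)}$. By Lemma 2, every limit point of $\bar C_r(t)$ lies between ${\rm Prob}(X<s)$ and ${\rm Prob}(X\le s)$. At a continuity point of $G$, both equal $1-G(s)^2$. For $s<\lambda_-$, the phases in Eq.~(\ref{Ccos}) tend to zero in $\mathbb P_r$ probability at all earlier times as well. This proves (i).

For part (ii), put $V_0=e^{-2\nu r}$. For each $\sigma$, $\Omega_{ab}$ is a polynomial in $V/V_0$ of degree at most $k$, with linear coefficient $\pm V_0J_{ab}$. By (d), the fraction of $V\in[V_0,2V_0]$ with $t|\Omega_{ab}|\le r$ is at most $A[r/(tV_0J_{ab})]^{1/k}$. For any fixed $\epsilon>0$, this tends to zero uniformly over pairs with $X_r<s-\epsilon$. By Eq.~(\ref{Fsig}), those pairs contribute their full weight to the averaged $C_r$, and all other pairs contribute a nonnegative amount. Lemma 2 and $\epsilon\to0$ give the lower bound. For $s>\lambda_+$, the former pairs carry all the weight in the limit. This completes the proof. \hfill$\square$

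{\em Localization length and shape of the front.}---Let $t=|V|^{-p}$ with any fixed $p>1$, and define
\begin{equation}
\xi=\frac1{2\lambda_-}.
\end{equation}
Fix $0<\epsilon<\min\{1,1/(p-1)\}$ and let $V\to0$. The proof of (i) shows that $\bar C_r(t)$ tends to zero at $r=\lfloor(1+\epsilon)\xi\ln|V|t\rfloor$, and stays bounded away from zero at $r=\lfloor(1-\epsilon)\xi\ln|V|t\rfloor$. The slope of the cone is thus half the largest Anderson localization length, for every $p$.

This corrects the small-$V$ extrapolation of the fit $\xi^{-1}=\xi_0^{-1}-u\ln V$, $u>0$, of Ref.~\cite{HeLu}. In the limit (\ref{scal}), that fit would delay the rise until $\ln|V|t\propto r^2$. The rise actually begins at $\ln|V|t=2\lambda_-r+o(r)$.

The front has nonzero width for every $w$. By the Thouless formula \cite{AW}, $\lambda(E)=\ln2+\int\ln|E-E'|\,dN(E')$. If $\lambda$ were constant on $\Sigma$, then $N$ would be the equilibrium measure of this interval. That is the arcsine law, whose unbounded density contradicts (b). Hence $\lambda_-<\lambda_+$.

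For $\nu>\lambda_+-\lambda_-$, the commutator therefore climbs from $0$ to $1$ over an interval of $\ln t$ of length $2(\lambda_+-\lambda_-)r+o(r)$. A stretched exponential with a fixed exponent would instead become a step function of $s$. This is consistent with the observation in Ref.~\cite{HeLu} that the fitted exponent decreases with $r$.

As $w\to\infty$, (b) forces the law of $E/w$ to become uniform on $[-1,1]$, with bounded density. The Thouless formula then gives $\lambda_-=\ln(2w/e)+o(1)$ and $\lambda_+-\lambda_-\to\ln2$.

{\em Thermal fluctuation.}---The same formulas give the fluctuation of Ref.~\cite{HeLu} when it is taken over orbital Fock states, $\Delta F_r^2=2^{-n}\sum_\sigma|F_r^\sigma-F_r|^2$. In regime (i), Eqs.~(\ref{Fsig}) and (\ref{Om}) and the orthogonality of the products $\sigma_a\sigma_b$ yield
\begin{equation}
\Delta F_r^2(t')=\sum_{a<b}(p_{ab}+p_{ba})^2\sin^2(VJ_{ab}t')+o(1).
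\end{equation}
Behind the front, for $\lambda_+<s<\lambda_-+\nu$, Lemma 2 allows us to replace $\sin^2$ by $1/2$ in the window average. Since $\sum_{a,b}p_{ab}p_{ba}\le Q^4$, the disorder and window average of $\Delta F_r^2$ is
\begin{equation}\label{dF}
\tfrac12\E[I_0I_r]+o(1),\qquad I_x=\sum_a\phi_a(x)^4 .
\end{equation}

This quantity stays positive for every $w>0$. Apply Lemma 1 with a large constant $\rho$. With probability at least $3/4$, the $(x,\rho)$-regular orbitals carry at least half the weight at $x$. There are at most $2e^{2A_0\rho}$ of them, because $\sum_aR_a(x)^2=2$. The Cauchy-Schwarz inequality gives $I_x\ge e^{-2A_0\rho}/8$, and this holds at both $x=0$ and $x=r$ with probability at least $1/2$. Equation (\ref{dF}) concerns Fock states at finite times. It does not decide the order parameter proposed for exact eigenstates at $t=\infty$.

{\em Conclusion.}---We have proved that the OTO correlation of the weakly interacting random-field $XXZ$ chain spreads logarithmically at infinite temperature, at any disorder strength and on every polynomial time scale in $1/|V|$. The edge of the cone is $r=\ln(|V|t)/(2\lambda_-)$, and the front is $1-G(s)^2$ with $s=\ln(|V|t)/(2r)$. Both are determined by single-particle quantities, with no fitting parameter.

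The result has two limits. First, it does not cover $t\to\infty$ at fixed $V$, so it neither proves a stable MBL phase nor locates a transition. Second, for $s\ge\lambda_-+\nu$ higher-order couplings can compete with the first-order one, and there we have only the $V$-averaged statement (ii).

\end{document}
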